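\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbf{D}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\da}{\mathbf{DA}^{\textnormal{\'et}}}
\DeclareMathOperator{\Def}{Def}
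\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\colim}{colim}

\title[The integral identity without equivariance]{The integral identity in motivic homotopy theory without equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperbolic localization commutes with Ayoub's nearby functors when the function is $\gm$-invariant and the motive is equivariant. This gives the Kontsevich--Soibelman integral identity in motivic homotopy theory. We remove both hypotheses. For any function and any constructible motive, the cones of the comparison morphisms have finite filtrations indexed by rational slopes. Over a field, the piece of slope $r$ is the cone of the Braden transformation on the nearby motive of the family rescaled by the action at speed $r$. The filtrations exist integrally in characteristic zero, after inverting $p$ in characteristic $p$, and rationally in mixed characteristic. For equivariant motives and semi-invariant functions of any weight, we obtain a commutation theorem over every noetherian base of finite dimension.
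\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{State of the art}
Let $\gm$ act on $\A^{d_1}\times\A^{d_2}\times Y$ with positive weights on the first factor, negative weights on the second, and trivially on $Y$. The integral identity of Kontsevich and Soibelman \cite{KS} concerns an invariant function $f$. It says that the integral along $\A^{d_1}$ of the virtual nearby cycles of $f$ is $\mathbf L^{d_1}$ times the virtual nearby cycles of $f_{|Y}$. Proofs in Grothendieck rings were given by L\^e \cite{Le}, Nicaise--Payne \cite{NP} and L\^e--Nguyen \cite{LN}, and for stacks by Bu \cite{Bu}.

The functorial form of the identity comes from hyperbolic localization. A space $X$ with a $\gm$-action has fixed points $X^0$, an attractor $X^+$ and a repeller $X^-$, with morphisms $\pi^\pm\colon X^\pm\to X^0$ and $e^\pm\colon X^\pm\to X$. Put
\[
L^+=(\pi^+)_!(e^+)^*,\qquad L^-=(\pi^-)_*(e^-)^!.
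\]
Braden \cite{Bra} constructed a transformation $\phi\colon L^-\to L^+$ which is invertible on equivariant objects; see also \cite{DG}. Richarz \cite{Ric} deduced that $L^\pm$ commute with \'etale nearby cycles. For Ayoub's motivic nearby functors \cite{Ayo}, this is due to Ivorra for vector bundles (see the account in \cite{Pha}), to Cass--van den Hove--Scholbach \cite{CHS} for the unipotent functor, and to Pham \cite{Pha} for algebraic spaces over a noetherian base. The main theorem of \cite{Pha} says that the three arrows
\begin{equation}\label{old}
\Psi_{f^0}L^-A\longrightarrow L^-\Psi_fA\longrightarrow L^+\Psi_fA\longrightarrow\Psi_{f^0}L^+A
\end{equation}
are isomorphisms \emph{if $f$ is invariant and $A$ is equivariant}. Here $f^0=f_{|X^0}$.

Descombes \cite{Des} proved the commutation for stacks and general specialization systems, and \cite{Pha26} treats Nori motives. Both keep the two hypotheses. Functions of positive weight for a \emph{contracting} action are treated in \cite{NP,DP}, and for motivic sheaves by Ivorra--Sebag \cite{IS} and Descombes--Scholbach \cite[Proposition 5.20]{DS}. Without the two hypotheses the identity is false, already for $f(x,y)=y^2$. In this paper we determine what replaces it.

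\subsection*{Main results}
Let $S$ be a noetherian scheme of finite dimension and let $\D=\mathbf{SH}^\tau_{\mathfrak M}$ be Ayoub's category of motives. We consider two situations.
\begin{itemize}
\item[(E)] $S$ is of finite type over a field of exponential characteristic $p$, and $p$ is invertible in $\D$. In characteristic zero this is no condition on $\D$.
\item[(M)] $S$ is of finite type over an excellent scheme of dimension at most two, such as $\Spec\Z_p$, and $\D=\da(-,\Q)$.
\end{itemize}

Let $X$ be an algebraic $S$-space with a $\tau$-locally linearizable $\gm$-action. Let $f\colon X\to\A^1$ be \emph{any} function, put $X_\eta=\{f\neq0\}$, and let $A\in\D(X_\eta)$. Write $A_f\in\D(X\times\gm)$ for the direct image of $A$ along the graph of $f$, and $\Psi$ for the nearby functor of the projection to $\A^1$. Then $\Psi A_f$ is $\Psi_fA$, viewed on $X$. Letting $\gm$ act on the factor $X$ only, we get morphisms in $\D(X^0)$
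\begin{equation}\label{new}
\Psi L^-A_f\xrightarrow{\ c^-\ }L^-\Psi A_f\xrightarrow{\ \phi\ }L^+\Psi A_f\xrightarrow{\ c^+\ }\Psi L^+A_f .
\end{equation}
For invariant $f$, this is \eqref{old} viewed on $X^0$.

For $r=c/n\in\Q$, let $\Psi^{(r)}_fA\in\D(X)$ be the nearby motive at $s=0$ of the family
\[
\{(x,s)\in X\times\gm \mid f(s^{-c}x)=s^n\},
\]
with coefficients pulled back from $A$ by $(x,s)\mapsto s^{-c}x$. The \emph{Braden defect} of a motive $N$ is $\Def(N)=\Cone(\phi\colon L^-N\to L^+N)$.

\begin{main}\label{A}
Assume \textup{(E)} or \textup{(M)}. Let $f$ be any function and $A$ any constructible motive on $X_\eta$. There are motives $G_r\in\D(X^0)$, indexed by $r\in\Q$, with the following properties.
\begin{enumerate}
\item $G_r=0$ for all but finitely many $r$.
\item The cone of $c^-$ has a finite filtration with graded pieces $G_r$, $r<0$. The cone of $\phi$ is $G_0$. The cone of $c^+$ has a finite filtration with graded pieces $G_r$, $r>0$.
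\item $G_r\simeq\Def(\Psi^{(r)}_fA)$ for every $r$ if $S$ is a scheme over a field, and in general whenever the denominator of $r$ is invertible on $S$.
\end{enumerate}
\end{main}

Over a field, the failure of commutation is thus accounted for exactly by the failure of Braden's theorem on finitely many nearby motives. Constructibility cannot be dropped (example \ref{exsec}). Theorem \ref{A} gives an integral identity with explicit error terms.

\begin{main}\label{B}
Assume \textup{(E)} or \textup{(M)}, and let $X=\A^{d_1}\times\A^{d_2}\times Y$ with the action above. Let $f$ be any function whose restriction to $\A^{d_1}\times Y$ is pulled back from $Y$. There is a canonical morphism
\[
\int_{\A^{d_1}}\Psi_f(\one)\longrightarrow\Psi_{f_{|Y}}(\one)(-d_1)[-2d_1]
\]
whose cone has a finite filtration with graded pieces $G_r$, $r>0$. If $S$ is the spectrum of a field of characteristic zero and $Y$ is a variety, then in the Grothendieck ring of constructible motives on $Y$
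\[
\int_{\A^{d_1}}[\Psi_f(\one)]=\mathbf L^{d_1}[\Psi_{f_{|Y}}(\one)]-\sum_{r>0}\bigl[\Def(\Psi^{(r)}_f\one)\bigr].
\]
\end{main}

The proof studies the two-parameter family obtained by moving $A_f$ with the action. We show that its iterated nearby motives commute after a toric modification of the parameter plane. This step is a motivic analogue of Sabbah's theory of slopes \cite{Sab}; see \cite{Koc,Nad} for commuting nearby cycles and \cite{GLM} for the virtual setting. It is close to Ayoub's computation of specialization systems along a branch of a normal crossing divisor \cite[\S3.3]{Ayo}, and to finiteness theorems for tubular neighbourhoods in \'etale cohomology \cite{Ito}.

\subsection*{Another result}
The finiteness in theorem \ref{A} uses resolution of singularities or alterations. We do not prove it over an arbitrary base, nor integrally in positive characteristic. The following ingredient of the proof has neither restriction. Its case $d=0$ is the main theorem of \cite{Pha}.

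\begin{main}\label{C}
Let $S$ be any noetherian scheme of finite dimension. Suppose that $f(\lambda x)=\lambda^df(x)$ for some $d\in\Z$, and that $A$ is equivariant. In \eqref{new}, $\phi$ is invertible, $c^+$ is invertible if $d\geq0$, and $c^-$ is invertible if $d\leq0$. If $d$ is invertible on $S$ and $A_1\in\D(X)$ is the direct image of $A_{|f^{-1}(1)}$, then
\[
L^+\Psi A_f\simeq L^+A_1\quad(d>0),\qquad L^+\Psi A_f\simeq L^-A_1\quad(d<0).
\]
\end{main}

\subsection*{Structure of the manuscript}
Section \ref{s1} sets up the nearby functors. Section \ref{s2} recalls Braden's theorem and proves theorem \ref{C}. Section \ref{s3} proves that a constructible motive has finitely many slopes. Section \ref{s4} proves theorem \ref{A}, and section \ref{s5} contains the integral identities and two examples. The appendix provides the generators used in section \ref{s3}.

\section*{Conventions}

\subsection*{Spaces}
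A space is a separated algebraic space of finite type over $S$, and products are taken over $S$. All $\gm$-actions are $\tau$-locally linearizable: they admit an equivariant $\tau$-covering by affine $S$-schemes. We write $[n]$ for the $n$-th power map of a torus.

\subsection*{Categories and base change}
We regard $\D$ as a stable $\infty$-category and use its six operations \cite{Ayo,CD,Pha}. We assume, on all schemes that occur, that the motives $g_\#\one$ with $g$ smooth are compact. This is automatic for the Nisnevich topology and for $\da(-,\Q)$. Constructible means compact. The functors $g^*$ and $g_!$ preserve constructible objects, and $g^*,g_*,g_!,g^!$ commute with colimits. A finite filtration of $C$ with graded pieces $G_1,\dots,G_m$ is a sequence $0=F_0\to\dots\to F_m=C$ with $\Cone(F_{a-1}\to F_a)\simeq G_a$.

An integer $n\geq1$ is \emph{admissible} if it is invertible on $S$. If $S$ is an $\mathbb F_p$-scheme and $p$ is invertible in $\D$, we call every $n\geq 1$ admissible. In that case universal homeomorphisms induce equivalences on $\D$, by \cite{EK}.

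\section{Nearby functors and their twists}\label{s1}

Let $T$ be a split torus. The cosimplicial path space of $(T,1)$ has terms $T\times T^q$, the first coordinate being the free endpoint. For $n$ invertible on $S$, put $\theta_{q,n}=[n]\circ\pr_1\colon T\times T^q\to T$. With the power maps as transitions in $n$, these form a diagram of $T$-schemes. For $T=\gm$ it is the diagram defining Ayoub's tame nearby functor. Put
\[
\LL_T=\colim_{q,n}\,(\theta_{q,n})_*\one\in\D(T),\qquad \LL=\LL_{\gm}.
\]
For such multivariable constructions, see \cite{AyoAn,CHS}.

\begin{lem}\label{log}
\begin{enumerate}
\item $\LL_T$ is a colimit of finite sums of twists and shifts of the dualizable objects $[n]_*\one$, with $n$ invertible on $S$.
\item $\LL_T$ is invariant under automorphisms of the group $T$, and $\LL_{T\times T'}\simeq\LL_T\boxtimes\LL_{T'}$.
\item $[n]_*\LL\simeq\LL$ for admissible $n$.
\item $\pr_*(N\boxtimes\LL)\simeq N$ for every space $Z$ and every $N\in\D(Z)$, where $\pr\colon Z\times\gm\to Z$.
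\end{enumerate}
\end{lem}
\begin{proof}
The map $\theta_{q,n}$ is a trivial $T^q$-bundle followed by a finite \'etale map, and the cohomological motive of $\gm$ is $\one\oplus\one(-1)[-1]$. This proves (1). It also proves that $\theta_*\theta^*N\simeq N\otimes\theta_*\one$ after any base change.

The diagram is functorial in $T$, respects products, and has a sifted index category. This gives (2). If $n$ is invertible on $S$, then $[n]_*\LL$ is the colimit of a cofinal subdiagram. If $n=p$ on an $\mathbb F_p$-scheme, then $[p]$ is a universal homeomorphism on every term. This gives (3). Finally, $\pr_*(N\boxtimes\LL)$ is the colimit of the objects $N\otimes(\gm^{q+1}\to S)_*\one$. The path space is cosimplicially contractible, which gives (4).
\end{proof}

Let $j\colon Z\times\gm\to Z\times\A^1$ and $i\colon Z\to Z\times\A^1$ be the complementary immersions. Put
\[
\chi=i^*j_*,\qquad \Psi=\chi(-\otimes\LL)\colon\D(Z\times\gm)\longrightarrow\D(Z).
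\]
By the proof of (1), $\Psi$ is Ayoub's tame nearby functor of the projection. By proper base change, $\Psi A_f$ is the direct image of $\Psi_fA$. By (3) and proper base change, $\Psi\circ[n]^*\simeq\Psi$ for admissible $n$. From now on we work with an arbitrary family $A\in\D(X\times\gm)$; the theorems of the introduction concern the family $A_f$.

\begin{defn}
Let $\gm$ act on $X$, and let $r=c/n$ be in lowest terms with $n$ admissible. Define
\[
w_r\colon X\times\gm\to X\times\gm,\quad (x,s)\mapsto(s^{-c}x,s^n),\qquad\Psi^{(r)}A=\Psi(w_r^*A).
\]
Thus $\Psi^{(0)}=\Psi$, and $\Psi^{(r)}_fA$ means $\Psi^{(r)}A_f$.
\end{defn}

\section{The Braden theorem in families}\label{s2}

\subsection{Monodromic motives}
A motive is \emph{equivariant} if its pullbacks by the action and by the projection are isomorphic. It is \emph{monodromic} if it lies in the localizing subcategory generated by the motives that are equivariant for the $n$-th power of the action, for some $n\geq1$. Tensor products preserve monodromic motives. So do the four operations of an equivariant morphism, by smooth base change. By lemma \ref{log}(1), $\LL_T$ is monodromic for translation by any cocharacter of $T$.

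\begin{theorem}[{\cite[Theorem 2.11]{Pha}, after \cite{Bra,Ric}}]\label{braden}
The transformation $\phi\colon L^-\to L^+$ is invertible on monodromic motives.
\end{theorem}

The cited statement concerns equivariant motives. It extends to monodromic ones for two reasons. First, $L^\pm$ commute with colimits. Second, a positive power of the action has the same $X^0$ and $X^\pm$; this is clear for affine $X$, and these spaces are \'etale locally those of affine charts \cite[\S1]{Ric}.

The cases $X=X^+$ and $X=X^-$ give the \emph{contraction lemma}. If the action or its inverse contracts $X$ onto $X^0$, with retraction $\pi$ and inclusion $\iota$, then
\begin{equation}\label{contr}
\pi_*\xrightarrow{\ \sim\ }\iota^*,\qquad\iota^!\xrightarrow{\ \sim\ }\pi_!\qquad\text{on monodromic motives.}
\end{equation}
In particular, $\chi\simeq\pr_*$ on motives over $Z\times\gm$ that are monodromic for an action of nonzero weight on the factor $\gm$ alone. With lemma \ref{log}(4), this gives $\Psi\pr^*N\simeq N$.

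\subsection{The interaction with the base}
For an $S$-scheme $B$, we write $L^\pm\colon\D(X\times B)\to\D(X^0\times B)$, $\phi$ and $\Def$ for the constructions attached to the action \emph{on $X$ only}. For $g\colon B'\to B$, there are isomorphisms and exchange morphisms
\[
g^*L^+\simeq L^+g^*,\qquad L^-g_*\simeq g_*L^-,\qquad L^+g_*\to g_*L^+,\qquad g^*L^-\to L^-g^*.
\]
The third is invertible for proper $g$, and the fourth for smooth $g$. They are compatible with composition and with $\phi$; see \cite[\S3.1]{Ric} and \cite[Theorem 2.12]{Pha}. We use two more formal properties.
\begin{itemize}
\item[(F1)] All these functors and morphisms commute with tensoring by a colimit of dualizable motives from $B$. Indeed, they are built from the four operations and their units and counits. These commute with colimits and with tensoring by a dualizable motive from $B$.
\item[(F2)] They are unchanged by pullback along $(x,b)\mapsto(u(b)x,b)$, for a unit $u$ on $B$. Indeed, this automorphism commutes with the action and is the identity on $X^0\times B$.
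\end{itemize}

For $P\in\D(X\times\gm)$, the exchange morphisms for $i$ and $j$ give
\begin{equation}\label{square}
\chi L^-P\xrightarrow{\ \kappa^-_P\ }L^-\chi P\xrightarrow{\ \phi\ }L^+\chi P\xrightarrow{\ \kappa^+_P\ }\chi L^+P,\qquad\text{with composite }\chi(\phi_P).
\end{equation}
For $A\in\D(X\times\gm)$ we put $c^\pm_A=\kappa^\pm_{A\otimes\LL}$. By (F1), these are morphisms of the form \eqref{new}.

\begin{prop}\label{weight}
Let $P\in\D(X\times\gm)$ be monodromic for the action $\lambda(x,s)=(\lambda x,\lambda^ds)$.
\begin{enumerate}
\item If $d\geq0$, then $\kappa^+_P$ is invertible and $\Cone(\kappa_P^-)\simeq\chi\Def(P)$.
\item If $d\leq0$, then $\kappa^-_P$ is invertible and $\Cone(\kappa_P^+)\simeq\chi\Def(P)$.
\end{enumerate}
\end{prop}
\begin{proof}
The motive $\chi P$ is monodromic on $X$, so the middle arrow of \eqref{square} is invertible. It therefore suffices to prove the invertibility statements. By the localization triangles, $\kappa^+_P$ is invertible if and only if $i^!L^+j_*P=0$. Likewise, $\kappa^-_P$ is invertible if and only if $i^*L^-j_!P=0$.

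For $d=0$, theorem \ref{braden} gives $i^!L^+j_*P\simeq L^-i^!j_*P=0$ and $i^*L^-j_!P\simeq L^+i^*j_!P=0$. This is the argument of \cite{Ric}.

For $d\neq0$, write $L^\pm_\Delta$ for the functors of the diagonal action on $X\times\A^1$. Its fixed locus is $X^0\times0$. If $d>0$, its attractor is $X^+\times\A^1$ and its repeller is $X^-\times0$. The motive $L^+j_*P$ is monodromic on $X^0\times\A^1$. So \eqref{contr} and theorem \ref{braden} give
\[
i^!L^+j_*P\simeq\pr_!L^+j_*P=L^+_\Delta j_*P\simeq L^-_\Delta j_*P.
\]
The last term is zero, because the repeller lies over $0$ and $i^!j_*=0$. If $d<0$, the repeller is $X^-\times\A^1$ and the attractor is $X^+\times0$. In the same way,
\[
i^*L^-j_!P\simeq\pr_*L^-j_!P=L^-_\Delta j_!P\simeq L^+_\Delta j_!P=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
The motive $A_f$ is equivariant for the action of proposition \ref{weight}, so $A_f\otimes\LL$ is monodromic. This proves the statements on $\phi$ and $c^\pm$.

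Let $d$ be invertible on $S$. Restrict the equivariance isomorphism of $A_f$ to $\gm\times X\times\{1\}$. This gives $w_{-1/d}^*A_f\simeq\pr^*A_1$. The map $[|d|]$ is \'etale, so by (F2)
\[
\Psi L^\pm A_f\simeq\Psi[|d|]^*L^\pm A_f\simeq\Psi L^\pm w_{-1/d}^*A_f\simeq\Psi\pr^*L^\pm A_1\simeq L^\pm A_1.
\]
Conclude with $c^+$ if $d>0$, and with $c^-$ and $\phi$ if $d<0$.
\end{proof}

\section{Slopes of constructible motives}\label{s3}

No group action on the ambient space is given in this section.

\subsection{Toric charts}
Let $T=\gm^2$, with coordinates $(s,t)$. We identify $r\in\Q\cup\{\pm\infty\}$ with the ray through the primitive cocharacter $(\ord s,\ord t)=(n,c)$, where $n\geq0$ and $r=c/n$. Its toric surface is $U_r=T\sqcup O_r$.

By an \emph{interval} we mean $(r,r')$ with $r<r'$ and $0\notin(r,r')$. The cone spanned by $r$ and $r'$ defines an affine toric surface
\[
U=U_{r,r'}=T\sqcup O_r\sqcup O_{r'}\sqcup o,
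\]
which maps to $\A^1\times\PP^1$ by $(s,t)$. The closures $\ol O_r=O_r\sqcup o$ and $\ol O_{r'}=O_{r'}\sqcup o$ are affine lines, with coordinates
\begin{equation}\label{coord}
z_r=t^ns^{-c},\qquad z_{r'}=s^{c'}t^{-n'}.
\end{equation}
For $\rho\in\{r,r'\}$ we have $U_\rho=\{z_\rho\neq0\}$. We use the notation $i,j,\chi$ for these two lines as well.

Let $Z$ be a space over $\A^1\times\PP^1$, and write $Z_T,Z_U,\dots$ for its base changes. For $M\in\D(Z_T)$, let $\ol M$ be its direct image to $Z_U$. Let $M_\rho$ be the restriction of $\ol M$ over $O_\rho$; it depends only on $\rho$.

\begin{defn}
We say that $M$ \emph{has no slope in $(r,r')$} if, for $\rho=r$ and for $\rho=r'$, the canonical morphism $\ol M_{|\ol O_\rho}\to j_*M_\rho$ is invertible.
\end{defn}

Let $l\colon Z_T\to Z_{U_\rho}$ and $\iota\colon Z_{U_\rho}\to Z_U$ be the inclusions. By localization, the condition for $\rho$ is equivalent to
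\begin{equation}\label{van}
(\iota_*l_!M)_{|Z_o}=0.
\end{equation}
It is stable under colimits, shifts, twists, retracts, proper direct images and smooth pullbacks. It can be checked after a conservative smooth pullback. Exchanging $t$ and $t^{-1}$ if needed, we assume $r\geq0$ in the next two proofs. Then $U$ maps to $\A^2$.

\begin{lem}\label{mono}
Let $u,v$ be units on a base scheme $S_0$. Map $Z=\A^q_{S_0}$ to $\A^2$ by $(s,t)=(ux^\alpha,vx^\beta)$, where $\alpha,\beta\in\mathbb N^q$ and all $(\alpha_a,\beta_a)$ are nonzero. Suppose that no ratio $\beta_a/\alpha_a$ lies in $(r,r')$. Then $M=(s,t)^*[m]_*\one$ has no slope in $(r,r')$, for every $m\geq1$.
\end{lem}
\begin{proof}
We may replace $Z_U$ by the closure $V$ of $Z_T=\mathbb G^q_{m,S_0}$. Then $V=\Spec\mathcal O_{S_0}[Q]$. Here $Q\subset\Z^q$ is the monoid generated by $\mathbb N^q$ and by the exponents of the characters that are regular on $U$. Put $\ell(\lambda)=(\langle\alpha,\lambda\rangle,\langle\beta,\lambda\rangle)$, and let $\sigma$ be the cone of $U$. The dual cone of $Q$ is
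\[
C=\{\lambda\in\mathbb R_{\geq0}^q\mid\ell(\lambda)\in\sigma\}.
\]
An extremal ray of $C$ mapping to the interior of $\sigma$ would be an extremal ray of $\mathbb R^q_{\geq0}$. The hypothesis excludes this. Hence every extremal ray of $C$ maps onto one of the two edges of $\sigma$.

Fix $\rho\in\{r,r'\}$ and a point $y\in V$ over $o$. The monomials not vanishing at $y$ form a face $Q\cap\lambda_0^\perp$ of $Q$, for some $\lambda_0\in C$. Since $z_r$ and $z_{r'}$ vanish at $y$, the vector $\ell(\lambda_0)$ is interior to $\sigma$. Write $\lambda_0$ as a sum of vectors on extremal rays of $C$. Both edges of $\sigma$ must occur among their images. So one of these rays contains an integral vector $\lambda$ with $\ell(\lambda)$ spanning $\rho$. Moreover $\lambda$ vanishes on $Q\cap\lambda_0^\perp$.

The $\gm$-action given by $\lambda$ contracts $V$ onto its fixed locus $V^\lambda$; let $\pi$ be the retraction. The locus $V^\lambda$ contains $y$ and does not meet $Z_T$. The function $z_\rho$ is invariant, so $\pi$ restricts to the retraction $\pi'$ of $\{z_\rho\neq0\}$. Let $\iota^\lambda$ be the inclusion of $V^\lambda\cap\{z_\rho\neq0\}$ in $V^\lambda$. The motive $M$ is equivariant for the $m$-th power of the action. Applying \eqref{contr} twice, we get
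\[
(\iota_*l_!M)_{|V^\lambda}\simeq\pi_*\iota_*l_!M=\iota^\lambda_*\pi'_*l_!M\simeq\iota^\lambda_*\bigl((l_!M)_{|V^\lambda\cap\{z_\rho\neq0\}}\bigr)=0.
\]
As $y$ varies, we obtain finitely many closed subsets $V^\lambda$ covering the fibre over $o$. This proves \eqref{van}.
\end{proof}

\subsection{Normal crossings}
Assume (E) or (M). Call a regular scheme $Y$ over $\A^1\times\PP^1$ a \emph{model} if $Y\setminus Y_T$ is a strict normal crossing divisor, possibly empty. Under (E), we also require that $Y$ be smooth over a finite extension $k'$ of the ground field, and that the divisor have normal crossings relative to $k'$. The \emph{slopes} of $Y$ are the ratios $\ord_E(t)/\ord_E(s)$, for the components $E$ of the divisor.

\begin{lem}\label{snc}
If a model $Y$ has no slope in $(r,r')$, then neither has $(s,t)^*\LL_T\in\D(Y_T)$.
\end{lem}
\begin{proof}
By lemma \ref{log}(1), it suffices to treat $M=(s,t)^*[m]_*\one$ with $m$ invertible on $S$. The question is local on the locus $t\neq\infty$ of $Y$. So we may assume that the divisor is $x_1\cdots x_q=0$ and that $(s,t)=(ux^\alpha,vx^\beta)$ with units $u,v$. Let $x\colon Y\to\A^q$ be the resulting morphism.

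\emph{Case \textup{(E)}.} We may assume that $x$ is smooth over $k'$. As $m$ is invertible, the morphism
\[
Y\times_{k'}T\longrightarrow\A^q\times_{k'}T,\qquad(y,g)\longmapsto\bigl(x(y),\,(u(y),v(y))\cdot g^m\bigr)
\]
is smooth. Regard the target as in lemma \ref{mono}, with $S_0=T_{k'}$ and with the coordinates of $T$ as the two units. The induced map from $Y\times_{k'} T$ to $\A^2$ is $g^m\cdot(s,t)$. Translation by $g^m$ acts on $U$, preserves its orbits, and preserves $[m]_*\one$. Hence lemma \ref{mono} gives \eqref{van} for the pullback of $M$ to $Y\times_{k'} T$. This pullback is conservative, because the projection has a section.

\emph{Case \textup{(M)}.} By \'etale descent, we may assume that $Y$ contains the $m$-th roots of unity and $m$-th roots of $u$ and $v$. Adjoining $m$-th roots of the $x_a$ gives a finite morphism $h$ from a model with the same slopes. Over $Y_T$ it is \'etale, and $h^*M$ is a sum of copies of $\one$. With rational coefficients, $M$ is a retract of $h_*h^*M$. So we may assume $M=\one$.

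Let $V=\A^q_\Z\times_{\A^2}U$, formed with $(x^\alpha,x^\beta)$. Translation by $(u,v)$ identifies $Y_U$ with $Y\times_{\A^q}V$. By lemma \ref{mono}, it suffices to show that $\iota_*l_!\one$ commutes with pullback along $Y_U\to V$. Let $V'$ be a toric resolution of the closure of the torus in $V$. By proper base change, it suffices to show the same along $Y'=Y\times_{\A^q}V'\to V'$.

The scheme $Y'$ is log \'etale over $Y$, hence log regular \cite[Theorem 8.2]{Kat}. Its monoids are free. So $Y'$ is regular, and the boundary of $V'$ pulls back to a strict normal crossing divisor. Now $l_!\one$ is a finite iterated extension of shifted unit motives of closed boundary strata of $\{z_\rho\neq0\}$. The closures of these strata are regular, and $z_\rho=0$ cuts out a strict normal crossing divisor on each. By closed Mayer--Vietoris, we are reduced to the compatibility of $a^!\one$ with transversal base change, for closed immersions $a$ between regular schemes. This is absolute purity, together with the functoriality of its fundamental classes; see \cite[Theorems 14.4.1 and 16.2.18]{CD} and \cite{Deg}.
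\end{proof}

\begin{prop}\label{finite}
Assume \textup{(E)} or \textup{(M)}. Let $Z$ be a space and $N\in\D(Z\times T)$.
\begin{enumerate}
\item If $N$ is constructible, there is a finite set $\Sigma\subset\Q$ containing $0$ such that $N\otimes\LL_T$ has no slope in any interval disjoint from $\Sigma$.
\item If $N$ is pulled back along $(z,s,t)\mapsto(z,s)$, then $N\otimes\LL_T$ has no slope in any interval.
\end{enumerate}
\end{prop}
\begin{proof}
Passing to a Nisnevich covering, we may assume that $Z$ is an affine scheme. Apply lemma \ref{gen} to $Z\times T\subset Z\times\A^1\times\PP^1$. A constructible $N$ then lies in the thick subcategory generated by twists of the direct images of $\one$ from finitely many proper models. Let $\Sigma$ consist of $0$ and their finite slopes. Lemma \ref{snc} and the projection formula give (1).

For (2), apply lemma \ref{gen} to $Z\times\gm\subset Z\times\A^1$. The pullbacks of the generators come from models $Y\times\PP^1$, whose slopes lie in $\{0,\pm\infty\}$.
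\end{proof}

\section{Commutation of Braden transformations with nearby functors}\label{s4}

\subsection{The graded pieces}
Let $\gm$ act on $X$, and let $A\in\D(X\times\gm)$. Define
\[
M=\alpha^*A\otimes\LL_T\in\D(X\times T),\qquad\text{where }\alpha(x,s,t)=(t^{-1}x,s).
\]
The map $\alpha$ is invariant under the action $\lambda(x,s,t)=(\lambda x,s,\lambda t)$. So $M$ is monodromic for this action, which extends to all the toric charts. By (F1) and (F2), $L^\pm M$ is the tensor product of $\LL_T$ with the pullback of $L^\pm A$.

On $X^0\times O_r$, the Braden transformation and the exchange morphisms define
\[
\mathscr G_r=\Def(M_r),\qquad\mathscr C^+_r=\Cone\bigl(L^+M_r\to(L^+M)_r\bigr),\qquad\mathscr C^-_r=\Cone\bigl((L^-M)_r\to L^-M_r\bigr).
\]
For $r\in\Q$, let $G_r(A)$ and $C^\pm_r(A)$ be their direct images to $X^0$. The three motives on $X^0\times O_r$ are monodromic, and the action on $O_r$ has nonzero weight. Therefore, by \eqref{contr},
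\begin{equation}\label{ends}
\chi\mathscr G_r\simeq G_r(A),\qquad\chi\mathscr C^\pm_r\simeq C^\pm_r(A)\qquad\text{at either end of }O_r.
\end{equation}

\begin{lem}\label{ident}
If $r\in\Q$ has admissible denominator, then $G_r(A)\simeq\Def(\Psi^{(r)}A)$ and $C^\pm_r(A)\simeq\Cone(c^\pm_{w_r^*A})$.
\end{lem}
\begin{proof}
Let $r=0$. Then $t$ is a unit on $U_0=\A^1\times\gm$. By (F2), we may replace $M$ by $(A\otimes\LL)\boxtimes\LL$. By (F1) and smooth base change, $\mathscr G_0\simeq\Def(\Psi A)\boxtimes\LL$ and $\mathscr C_0^\pm\simeq\Cone(c_A^\pm)\boxtimes\LL$. Now apply lemma \ref{log}(4).

For $r=c/n$, consider the isogeny $h(s,t)=(s^n,s^ct)$. It extends to a finite morphism $U_0\to U_r$, and the preimage of $O_r$ is $O_0$ up to nilpotents. Lemma \ref{log}(2),(3) gives $h_*\LL_T\simeq\LL_T$, and we have $\alpha\circ h=w_r\circ\alpha$. So $M$ is the direct image under $h$ of the motive attached in the same way to $w_r^*A$. All our constructions commute with finite direct images in the base. Hence $G_r(A)\simeq G_0(w_r^*A)$ and $C_r^\pm(A)\simeq C_0^\pm(w_r^*A)$.
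\end{proof}

\subsection{Crossing an interval}
From now on, assume (E) or (M), and let $A$ be constructible. Let $\Sigma$ be the set given by proposition \ref{finite}(1) for $\alpha^*A$. By both parts of that proposition, $M$, $L^+M$ and $L^-M$ have no slope in any interval disjoint from $\Sigma$. We drop $A$ from the notation $G_r$, $C_r^\pm$.

\begin{prop}\label{cross}
Let $(r,r')$ be an interval disjoint from $\Sigma$. If $r$ and $r'$ are finite, there are distinguished triangles
\[
G_{r'}\to C_r^+\to C^+_{r'}\xrightarrow{+1},\qquad C^-_r\to C^-_{r'}\to G_r\xrightarrow{+1}.
\]
If $r'=+\infty$, then $C_r^+=0$. If $r=-\infty$, then $C^-_{r'}=0$.
\end{prop}
\begin{proof}
Work on $U=U_{r,r'}$. By \eqref{coord}, the coordinate of $\ol O_r$ has weight $n\geq0$, and that of $\ol O_{r'}$ has weight $-n'\leq0$. The weight is zero exactly when the slope is infinite. We will compute one cone at $o$ along each of the two lines.

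Let $K^+$ be the restriction to $o$ of the cone of $L^+\ol M\to\ol{L^+M}$. Let $\rho\in\{r,r'\}$. As $M$ and $L^+M$ have no slope in $(r,r')$, this morphism restricts over $\ol O_\rho$ to a morphism $L^+j_*M_\rho\to j_*(L^+M)_\rho$. By adjunction, the latter factors as
\[
L^+j_*M_\rho\longrightarrow j_*L^+M_\rho\longrightarrow j_*(L^+M)_\rho.
\]
Restricting to $o$ gives a triangle
\[
\Cone(\kappa^+_{M_\rho})\to K^+\to\chi\mathscr C^+_\rho\xrightarrow{+1}.
\]
Suppose that $r$ is finite. For $\rho=r$, the first term vanishes by proposition \ref{weight}(1). So $K^+\simeq C_r^+$ by \eqref{ends}. For $\rho=r'$ finite, proposition \ref{weight}(2) and \eqref{ends} turn the triangle into $G_{r'}\to K^+\to C^+_{r'}$. This is the first triangle of the statement.

For $\rho=r'=+\infty$, the first term vanishes by proposition \ref{weight} with $d=0$. Also $\mathscr C^+_{+\infty}=0$: the chart $U_{+\infty}$ is $\gm\times\A^1$ with coordinates $(s,t)$, and proposition \ref{weight}(1) applies to the space $X\times\gm$ with $d=1$. Hence $C_r^+\simeq K^+=0$.

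Next let $K^-$ be the cone of the exchange morphism $(L^-\ol M)_{|o}\to L^-(\ol M_{|o})$. Note that $L^-\ol M=\ol{L^-M}$. Factor the inclusion of $o$ through $\ol O_\rho$. As $M$ and $L^-M$ have no slope in $(r,r')$, the exchange morphism becomes the composite
\[
\chi\bigl((L^-M)_\rho\bigr)\longrightarrow\chi L^-M_\rho\xrightarrow{\ \kappa^-\ }L^-\chi M_\rho.
\]
This gives a triangle $\chi\mathscr C^-_\rho\to K^-\to\Cone(\kappa^-_{M_\rho})$. Suppose that $r'$ is finite. For $\rho=r'$, proposition \ref{weight}(2) gives $K^-\simeq C^-_{r'}$. For $\rho=r$ finite, proposition \ref{weight}(1) turns the triangle into $C^-_r\to K^-\to G_r$. For $\rho=r=-\infty$, both outer terms vanish, by proposition \ref{weight} with $d=-1$ and with $d=0$.
\end{proof}

\begin{prop}\label{off}
If $r\in\Q\setminus\Sigma$, then $G_r=0$.
\end{prop}
\begin{proof}
Choose rational numbers $r_0<r<r_1$ with $(r_0,r_1)\cap\Sigma=\varnothing$. Subdividing at $r$ gives a proper toric morphism $\widetilde U\to U_{r_0,r_1}$. Its exceptional curve is $E=O_r\sqcup o_0\sqcup o_1\simeq\PP^1$, where $o_0\in U_{r_0,r}$ and $o_1\in U_{r,r_1}$. Let $\widetilde M$ be the direct image of $M$ to $X\times\widetilde U$, and let $j_E\colon O_r\to E$ be the inclusion. As $M$ has no slope in $(r_0,r)$ or in $(r,r_1)$, we have $\widetilde M_{|E}\simeq j_{E*}M_r$.

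Say that a motive $N$ on $Z\times E$ has property $(*)$ if the restriction morphism $\pr_*N\to N_{|o_1}$ is invertible. We claim that $\widetilde M_{|E}$ has $(*)$. The preimage of $\ol O_{r_1}$ in $\widetilde U$ is $E\cup E'$, where $E'\simeq\ol O_{r_1}$ meets $E$ at $o_1$. Push the morphism $\widetilde M_{|E\cup E'}\to\widetilde M_{|E'}$ forward to $\ol O_{r_1}$. The source becomes $j_*M_{r_1}$, by proper base change and the absence of slopes in $(r_0,r_1)$. So does the target, by the absence of slopes in $(r,r_1)$. The morphism is invertible over $O_{r_1}$, hence invertible. Its restriction to $o$ proves the claim.

The functor $L^+$ commutes with pullbacks and proper direct images in the base. So $L^+j_{E*}M_r$ has $(*)$. The motive $j_{E*}L^+M_r$ also has $(*)$, by \eqref{contr} on the line $E\setminus o_0$. Hence
\[
\mathscr E=\Cone\bigl(L^+j_{E*}M_r\to j_{E*}L^+M_r\bigr)
\]
has $(*)$. But $\mathscr E$ is supported over $\{o_0,o_1\}$, so $(*)$ says that $\mathscr E_{|o_0}=0$. The coordinate of the line $E\setminus o_1$ has negative weight. By proposition \ref{weight}(2) and \eqref{ends}, we have $\mathscr E_{|o_0}\simeq G_r$.
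\end{proof}

\subsection{The slope filtration}

\begin{theorem}\label{filt}
Assume \textup{(E)} or \textup{(M)}, and let $A\in\D(X\times\gm)$ be constructible. Then $G_r=0$ for all but finitely many $r\in\Q$. For each $\rho\in\Q$, the motive $C^+_\rho$ has a finite filtration with graded pieces $G_r$, $r>\rho$. The motive $C^-_\rho$ has a finite filtration with graded pieces $G_r$, $r<\rho$. In both cases the pieces occur in increasing order of $r$.
\end{theorem}
\begin{proof}
The first statement is proposition \ref{off}. Write $\Sigma\cup\{\rho\}=\{r_1<\dots<r_m\}$ with $\rho=r_b$. Proposition \ref{cross} gives morphisms
\[
C^+_{r_b}\to C^+_{r_{b+1}}\to\dots\to C^+_{r_m}=0,\qquad 0=C^-_{r_1}\to\dots\to C^-_{r_b}.
\]
In the first sequence the successive fibres are $G_{r_{b+1}},\dots,G_{r_m}$. So the fibres of the composites $C^+_{r_b}\to C^+_{r_a}$ filter $C^+_\rho$ as required. In the second sequence the successive cones are $G_{r_1},\dots,G_{r_{b-1}}$.
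\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
The graph of $f$ is a closed immersion, so $A_f$ is constructible. Apply theorem \ref{filt} to $A_f$ with $\rho=0$, and use lemma \ref{ident}. If $S$ is a scheme over a field, every integer $n\geq1$ is admissible.
\end{proof}

We also obtain an exact criterion for commutation.

\begin{cor}\label{crit}
In theorem \ref{filt}, suppose that $S$ is a scheme over a field. Then $c^+$ is invertible on $w_r^*A$ for all $r\geq0$ if and only if $\phi$ is invertible on $\Psi^{(r)}A$ for all $r>0$. The same holds for $c^-$ with the inequalities reversed.
\end{cor}
\begin{proof}
Use lemma \ref{ident}. Theorem \ref{filt} gives the implication from $\phi$ to $c^\pm$, and the triangles of proposition \ref{cross} give the converse.
\end{proof}

\section{The motivic integral identity}\label{s5}

Let $X=\A^{d_1}\times\A^{d_2}\times Y$, with the action of the introduction. Then $X^0=Y$, $X^+=\A^{d_1}\times Y$ and $X^-=\A^{d_2}\times Y$. We view nearby motives on the ambient space, and write $\int_{\A^{d_1}}$ for $L^+$.

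\begin{proof}[Proof of theorem \ref{B}]
By proper base change, $L^+\one_f=(\pi^+,f)_!\one$, where $(\pi^+,f)\colon X^+\cap X_\eta\to Y\times\gm$. By hypothesis, this map is a trivial $\A^{d_1}$-bundle over the graph of $f_{|Y}$. Hence $\Psi L^+\one_f\simeq\Psi_{f_{|Y}}(\one)(-d_1)[-2d_1]$. The morphism of the statement is $c^+$, and theorem \ref{A} applies.

Over a field of characteristic zero, the four operations and the nearby functors preserve constructible motives \cite[Scholie 2.2.34 and Th\'eor\`eme 3.5.14]{Ayo}. So we may take classes in the Grothendieck ring.
\end{proof}

For a function with no condition at all, the same statement holds with target $\Psi(\pi^+,f)_!\one$. For semi-invariant functions, there is a closed formula.

\begin{cor}
Let $S$ be any noetherian scheme of finite dimension. Suppose that $f(\lambda x)=\lambda^df(x)$, with $d$ invertible on $S$. Let $q^\pm\colon X^\pm\cap f^{-1}(1)\to Y$ be the projections. Then
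\[
\int_{\A^{d_1}}\Psi_f(\one)\simeq
\begin{cases}
(q^+)_!\one&\text{if }d>0,\\
(q^-)_*\one(-d_1)[-2d_1]&\text{if }d<0.
\end{cases}
\]
\end{cor}
\begin{proof}
Apply theorem \ref{C}; the case $d>0$ is immediate. Let $d<0$. By Euler's identity, both $f^{-1}(1)$ and $X^-\cap f^{-1}(1)$ are smooth over $Y$. The second is cut out in the first by the $d_1$ coordinates of $\A^{d_1}$, so its normal bundle is trivial of rank $d_1$. Conclude by relative purity.
\end{proof}

In the two examples below, $S$ is the spectrum of a field of characteristic zero and $X=\A^2$ has coordinates $(x,y)$ of weights $(1,-1)$.

\begin{ex}
Let $f=y^2$. The morphism of theorem \ref{B} is $\one^{\oplus2}(-1)[-2]\to0$. The family of slope $r=c/n$ is $y^2=s^{n-2c}$. Its nearby motive is zero for $r>1/2$, and is a sum of two copies of the unit motive of $\{y=0\}$ for $r<1/2$. For $r=1/2$ it is the unit motive of $\{y^2=1\}$. So the only nonzero piece is $G_{1/2}=\one^{\oplus2}(-1)[-1]$.
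\end{ex}

\begin{ex}\label{exsec}
Let $0<a<b$ be integers. Let $A\in\D(X\times\gm)$ be the unit motive of the curve $(x,y)=(s^{-a},s^b)$. Then $\Psi^{(r)}A$ vanishes for $r\notin[a,b]$. It is the unit motive of the point $(1,0)$ for $r=a$, of $(0,0)$ for $a<r<b$, and of $(0,1)$ for $r=b$. So the nonzero pieces are $G_a=\one$ and $G_b=\one[1]$.

Here $c^+_A$ is the isomorphism $0\to0$. Pieces of different slopes can therefore cancel, and the twists are needed in corollary \ref{crit}. The direct sum of these motives over all pairs $(a,a+1)$ has infinitely many nonzero pieces. So constructibility is needed in theorem \ref{A}.
\end{ex}

\section{Appendix: Generators with normal crossings}

The following lemma is a variant of \cite[Proposition 2.2.27]{Ayo} and \cite[\S4.4]{CD}.

\begin{lem}\label{gen}
Assume \textup{(E)} or \textup{(M)}. Let $W$ be a separated $S$-scheme of finite type and $W^\circ\subset W$ an open subscheme. As a localizing subcategory, $\D(W^\circ)$ is generated by the twists of the constructible motives $(Y^\circ\to W^\circ)_*\one$. Here $Y$ is regular and proper over $W$, $Y^\circ$ is the preimage of $W^\circ$, and $Y\setminus Y^\circ$ is a strict normal crossing divisor, possibly empty. Under \textup{(E)}, we may require that $Y$ be smooth over a finite extension $k'$ of the ground field, and that the divisor have normal crossings relative to $k'$.
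\end{lem}
\begin{proof}
Let $\mathcal T$ be the localizing subcategory that these motives generate. By Nagata compactification and localization, it suffices to show that $g_!\one\in\mathcal T$ in the following situation: $\ol V$ is integral and proper over $W$, and $g\colon V\to W^\circ$ is the restriction to a dense open subscheme lying over $W^\circ$. We argue by induction on $\dim\ol V$. By induction and localization, we are free to shrink $V$.

Choose an alteration $h\colon Y\to\ol V$ with $Y$ as in the statement. Under (E) in characteristic zero, take $h$ birational, by Hironaka's theorem. Under (M), use de Jong's theorem \cite{dJ}, as recalled in \cite[\S4.1]{CD}. Under (E) in characteristic $p$, fix a prime $\ell\neq p$ and take $h$ of degree prime to $\ell$, by Gabber's theorem \cite[Expos\'e X, Theorem 2.1]{ILO}. In this last case we first work in the localization of $\D$ at $\ell$.

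After shrinking $V$, the morphism $h$ is, over $V$, a composite of a finite \'etale morphism and a finite universal homeomorphism. The motive $g_!h_*\one$ differs from the generator attached to $Y$ by terms of smaller dimension. So it lies in $\mathcal T$.

After shrinking $V$ again, $\one$ is a retract of $h_*\one$. This is clear for birational $h$, and follows from the trace under (M). In characteristic $p$ it is Riou's transfer argument \cite[Appendix B]{LYZ}, combined with \cite{EK}. Namely, the composite $\one\to h_*\one\to\one$ of an \'etale cover is generically a Grothendieck--Witt class whose rank is the degree. Such a class is invertible after localization at $\ell$, since classes of rank zero are nilpotent in positive characteristic. Hence $g_!\one\in\mathcal T$.

It remains to remove the localization at $\ell$. The generators are compact, so an object right orthogonal to $\mathcal T$ stays so after localization. It therefore vanishes at every prime $\ell\neq p$. As $p$ is invertible in $\D$, it is zero.
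\end{proof}

\end{document}
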